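\documentclass[aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The Exact Multifractal Spectrum of Thresholded Water Vapor Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thresholded maps of atmospheric water vapor have been reported to be multifractal, with a structure that does not depend on image resolution. We solve the underlying box-counting problem for a Gaussian surface of Hurst exponent $0<H<1$ added to an arbitrary background that is no rougher. We determine the partition function up to logarithmic factors for every moment $q$, box size and pixel size. At infinite resolution and almost every percentile, the generalized dimension is $D_q=2$ for $q\ge -H/(2-H)$ and $D_q=4q/[H(q-1)]$ below this value. At finite resolution the negative moments depend on the pixel size, and the usual slope estimate produces a curve of the reported shape. The points of upper local dimension $\alpha$ form a set of dimension $4/\alpha-H$, so the multifractal formalism fails. We classify the exceptional percentiles. We also show that the plateau $D_q=2$ occurs for every H\"older field, and that its extent in our model is the smallest possible. The results are analytic, and no data are analyzed.
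\end{abstract}

\maketitle

\section{Introduction}

Fractal geometry has been applied to atmospheric moisture since Lovejoy's area-perimeter relation for clouds and rain areas \cite{Lovejoy}. The usual procedure is to choose a threshold, mark the places where a field exceeds it, and measure how the marked region changes with scale. Li, O'Gorman and Rothman \cite{Li} treated column water vapor as a self-affine topography, using the scaling theory of Kondev and Henley \cite{KH}. A Gaussian surface with Hurst exponent $H=0.3$ best reproduced its islands, while its power spectrum suggested $H\approx0.75$.

Multifractal analysis \cite{Mandelbrot,Halsey} refines this description by assigning a dimension $D_q$ to each moment of the box masses. Menon and Basu \cite{MB} estimated $D_q$ for satellite maps of water vapor cut at a given percentile. Their curves rise from about $0$ at large negative $q$ to about $2$ at large positive $q$, and agree at two resolutions. They concluded that the thresholded field is multifractal and that its fractal character is exact as a function of resolution. However, Bird \textit{et al.} \cite{Bird} showed that a spectrum can be extracted from a binary image whether or not it has multifractal scaling. This leaves open what the true spectrum is.

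Several mathematical results lie nearby. Jaffard and M\'elot \cite{JM} introduced pointwise exponents for the volume of a domain near its boundary. Hu and Taylor \cite{HT} found a nontrivial spectrum of upper local dimensions for stable occupation measures. Molchan \cite{Molchan} computed the persistence exponent of fractional Brownian fields, which governs the mean size of the region near a maximum. M\"onch \cite{Monch} recently obtained the local law at the maximum in one dimension for $H<1/2$. To our knowledge, neither the generalized dimensions nor the local spectrum of a thresholded rough surface has been determined.

In this paper we determine both. Our main result is that, for boxes of side $\eps$ and pixels of side $\delta\le\eps$, the partition function satisfies
\begin{equation}\label{main}
S_q\approx \eps^{2q-2}+\eps^{-2}\rho^{\,2q+H},\qquad \rho=\max(\delta,\eps^{2/H}),
\end{equation}
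up to powers of $\log(1/\eps)$. The first term comes from full boxes. The second comes from peaks that barely rise above the threshold, and most of the work lies in controlling their widths and heights at all thresholds at once.

Section II describes the model and the image processing. Section III treats the dependence on resolution and the local exponents. Section IV treats the dependence on the vapor percentile, and Section V concludes.

\section{Model and Image Processing}

Let $\Omega=[0,1]^2$, with the maximum norm unless stated otherwise, and fix $0<H<1$. The vapor field is
\[
X=G+g .
\]
Here $G$ is the continuous centered stationary Gaussian field on $\mathbb R^2$ with spectral density $c_0(1+|k|^2)^{-1-H}$, $c_0>0$. The background $g$ is deterministic or independent of $G$. We assume only that its modulus of continuity is $O(r^H\sqrt{\log(e/r)})$. The field $G$ has this modulus too \cite{AT}, so almost surely there is a finite $C_0$ with
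\begin{equation}\label{mod}
|X(x)-X(y)|\le C_0\,r^H\sqrt{\log(e/r)}\qquad\text{whenever } |x-y|\le r\le1 .
\end{equation}
The background may contain a latitudinal profile or non-Gaussian fluctuations. The fractional Brownian field is covered: its spectral density dominates that of $G$, so it has the law of $G+g-G(0)$, and the additive constant only relabels thresholds.

A threshold $u\in(\min X,\max X)$ has percentile $V(u)=100\,|\{X\le u\}|$. All grid sizes are powers of $1/2$, and $\D_r$ is the set of closed dyadic squares of side $r$ in $\Omega$. Each pixel in $\D_\delta$ receives any value between the minimum and maximum of $X$ on it, such as the mean. It is \emph{wet} if that value exceeds $u$. We write $\mu(A)$ for the wet area in $A$. Infinite resolution is denoted by $\delta=0$, and then $\mu(A)=|A\cap\{X>u\}|$. As in \cite{MB}, we put
\[
S_q=\sum_{Q\in\D_\eps,\ \mu(Q)>0}\left(\frac{\mu(Q)}{\mu(\Omega)}\right)^{q},\qquad
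D_q=\lim_{\eps\to0}\frac{\log S_q}{(q-1)\log\eps},
\]
with the entropy definition at $q=1$.

Let $M(A)=\max_AX$, and let $3Q$ be the square concentric with $Q$ and three times as wide. We call $Q\in\D_\eps$ a \emph{summit} if $3Q\subset\Omega$ and $M(3Q)=M(Q)$. Its \emph{height} is $M(Q)$.

We write $L_r=\log(1/r)$ and $L=L_\eps$. ``Small'' means below a bound that may depend on the sample. The relation $a\lesssim b$ means $a\le L^Cb$ for small $\eps$ and some constant $C$, and $a\approx b$ means $a\lesssim b\lesssim a$. By (\ref{mod}), for fixed $A$ and small $\eps$,
\begin{equation}\label{osc}
X\text{ oscillates by at most }Lr^H\text{ on any square of side }r\in[\eps^A,1].
\end{equation}

Randomness enters through one decomposition, a form of local nondeterminism \cite{Berman,Pitt}.

\begin{lemma}\label{bump}
Let $r\le1\le\Lambda$. Let $\phi_1,\dots,\phi_n$ be smooth functions with disjoint compact supports, each of area at most $C\Lambda r^2$, whose derivatives of order $i=0,1,2$ are bounded by $Cr^{-i}$. Then, in law,
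\[
X=Y+\sigma\sum_j\xi_j\phi_j,\qquad \sigma=c\,r^H\Lambda^{-1/2},
\]
where $Y$ is continuous, the $\xi_j$ are standard normal variables independent of each other and of $Y$, and $c\in(0,1]$ depends only on $C,c_0,H$.
\end{lemma}

\begin{proof}
Put $\|\phi\|_s^2=\int(1+|k|^2)^s|\hat\phi|^2dk$. For $\phi=\sum a_j\phi_j$ with $\sum a_j^2=1$, disjointness gives $\|\phi\|_0^2\le C'\Lambda r^2$ and $\|\phi\|_2^2\le C'\Lambda r^{-2}$. H\"older's inequality then gives $\|\phi\|_{1+H}^2\le C'\Lambda r^{-2H}$. For a finitely supported signed measure $\nu$, the Cauchy--Schwarz inequality in Fourier space yields
\[
\sum_j\Big(\int\phi_j\,d\nu\Big)^2=\sup_a\Big(\int\phi\,d\nu\Big)^2\le C''\Lambda r^{-2H}\,\mathrm{Var}\int G\,d\nu .
\]
So subtracting $\sigma^2\sum_j\phi_j(x)\phi_j(y)$ from the covariance of $G$ leaves a covariance. Let $Y$ be $g$ plus a Gaussian field with this covariance. That field has smaller increment variances than $G$, so it has a continuous version.
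\end{proof}

We call such functions \emph{bumps}, and take them with values in $[0,1]$. We also split $\D_r$ into four \emph{parity classes}. The squares of one class are at distance at least $r$ from each other, so they carry disjoint bumps equal to $1$ on them.

\section{Resolution based Analysis}

\subsection{Widths and Heights of Peaks}

We first show that all peaks are sharp and that summits occur everywhere.

\begin{lemma}\label{sharp}
Put $b_0=1+5/(1-H)$. Almost surely, for all small $r$ and $\eps$:

(a) In every rectangle $R$ made of squares of $\D_r$, at most $5L_r$ of these squares satisfy $M(Q)\ge M(R)-r^HL_r^{-2}$.

(b) The oscillation of $X$ on every square of $\D_r$ is at least $r^HL_r^{-4}$.

(c) Every dyadic square of side at least $L^{b_0}\eps$ contains $3Q$ for some summit $Q\in\D_\eps$.
\end{lemma}

\begin{proof}
(a) Put $t=r^HL_r^{-2}$ and $k=\lceil L_r\rceil$. Fix $R$ and a parity class, and apply Lemma \ref{bump} to the squares $Q_j\subset R$ of that class. Given $Y$, the variables $M(Q_j)=\max_{Q_j}Y+\sigma\xi_j$ are independent, with $\sigma=cr^H$. We bound the probability that the largest $k+1$ of them lie within $t$ of each other.

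Fix a set $T$ of $k$ indices, and condition also on $z=\max_{j\notin T}M(Q_j)$. The normal density at $y$ is at most $1+\max(y,0)$ times the normal tail at $y$. Hence, for $j\in T$,
\[
P\big(z<M(Q_j)\le z+t,\ \xi_j\le L_r\big)\le(1+L_r)\frac t\sigma\,P\big(M(Q_j)>z\big).
\]
Multiply over $j\in T$, average, and sum over $T$. The events that $T$ indexes the $k$ largest values are disjoint. So the probability in question is at most $(C/L_r)^k+r^{-2}e^{-L_r^2/2}$, which is smaller than every power of $r$. There are at most $r^{-4}$ rectangles. By Borel--Cantelli, at most $4k\le5L_r$ squares qualify.

(b) Take a dyadic $r'\in(r/2L_r,\,r/L_r]$. A square $Q\in\D_r$ has more than $5L_{r'}$ subsquares of side $r'$. By (a), one has maximum below $M(Q)-r'^HL_{r'}^{-2}\le M(Q)-r^HL_r^{-4}$.

(c) Put $N=\lceil L^{5/(1-H)}\rceil$. Inside the given square take concentric squares $R_0\subset\dots\subset R_N$ of sides $(2i+1)\eps$, made of squares of $\D_\eps$. If $M(R_i)=M(R_{i+1})$ for some $i$, a square $Q\subset R_i$ attaining this maximum is a summit.

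Otherwise the $M(R_i)$ are the maxima of different squares. With $K=\lceil5L\rceil$, part (a) applied to $R_{i+K}$ gives $M(R_{i+K})-M(R_i)>\eps^HL^{-2}$. The oscillation on $R_N$ is then at least $\lfloor N/K\rfloor\eps^HL^{-2}$. Since $N^{1-H}\ge L^5$, this exceeds $L(3N\eps)^H$, contradicting (\ref{osc}).
\end{proof}

A square of side $s$ contains $(s/\eps)^2$ boxes, whose maxima span a range of about $s^H$. Their mean spacing is thus about $\eps^2s^{H-2}$. The next two lemmas show that they are evenly spread down to this spacing, up to logarithms.

\begin{lemma}\label{upper}
There is a constant $C$ such that almost surely, for all small $\eps$, every dyadic square $B$ of side $s\ge\eps$ and every interval $I$,
\[
\#\{Q\in\D_\eps:\ Q\subset B,\ M(Q)\in I\}\le CL\,\big(1+|I|\,s^{2-H}\eps^{-2}\big).
\]
\end{lemma}

\begin{proof}
We use the moment method of local time theory \cite{Berman,Pitt}. Let $|I|=t=\eps^2s^{H-2}$, and let $N$ be the count within one parity class. Take distinct squares $Q_1,\dots,Q_k$ of that class in $B$. Put $d_1=s$ and $d_i=\min_{j<i}\mathrm{dist}(Q_i,Q_j)\ge\eps$.

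Apply Lemma \ref{bump} with a single bump of scale $d_i$, equal to $1$ on $Q_i$ and to $0$ on the earlier squares. Given $Y$, the earlier maxima are fixed, and $M(Q_i)$ is normal with standard deviation $cd_i^H$. By induction, all $k$ maxima lie in $I$ with probability at most $\prod_iCtd_i^{-H}$.

With the earlier squares fixed, $\sum_{Q_i}d_i^{-H}\le Ci\,s^{2-H}\eps^{-2}$. Summing over $Q_k$, then $Q_{k-1}$, and so on gives $E\binom Nk\le C_1^k$. Hence $E(1+1/2C_1)^N\le2$, and $P(N>C_2L)\le\eps^6$ for large $C_2$.

There are $O(\eps^{-5})$ pairs consisting of a square $B$ and an interval $[it,(i+1)t]\subset[-1/\eps,1/\eps]$. Borel--Cantelli applies to them, and a general interval is handled by covering.
\end{proof}

\begin{lemma}\label{lower}
There is a constant $b$ such that the following holds almost surely for all small $\eps$. Let $B$ be a dyadic square of side $s\ge\eps$, and put $m=s^HL^{-6}$. Then every interval $I\subset[\min_BX+m,\ \max_BX-m]$ contains the heights of at least
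\[
\big\lfloor \tfrac12L^{-b}\,|I|\,s^{2-H}\eps^{-2}\big\rfloor
\]
different summits $Q\subset B$ of side $\eps$.
\end{lemma}

\begin{proof}
It suffices to find one height in each such interval of length $L^b\eps^2s^{H-2}$. We run many thin tubes from a low part of $B$ to a high part. Each tube crosses the desired level and gives an independent chance of placing a summit there.

\emph{Scales.} Put $b_1=2b_0+2$ and $n=\lceil L^{b_1+4}\rceil$. Let $s_1$ be the largest dyadic number with $Ls_1^H\le m/2$. Put $w=s_1/2n$ and $\sigma=cw^H(w/s)^{1/2}$, with $c$ from Lemma \ref{bump}. Let $s_2$ be the largest dyadic number with $Ls_2^H\le\sigma$. Then $s_2\approx s$.

If $s_2<L^{b_0}\eps$, then for large $b$ the stated length exceeds the oscillation on $B$, and there is nothing to prove. Assume $s_2\ge L^{b_0}\eps$, and put $t=\eps^2s_2^{H-2}\le\sigma$. For large $b$ it is enough to treat intervals $I=[v,v+t]$ with $v\in t\mathbb Z$ and $|v|\le1/\eps$.

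\emph{Regular squares.} Call $B'\in\D_{s_2}$ regular for a function if two conditions hold. First, its oscillation on $B'$ is at most $\sigma$. Second, its summits with $3Q\subset B'$ have at least $(s_2/\eps)^2L^{-b_1}$ heights at mutual distance more than $t$. Regularity depends only on the restriction to $B'$, and is unchanged by adding a constant.

For small $\eps$, every $B'$ is regular for $X$. The first condition is (\ref{osc}). For the second, Lemma \ref{sharp}(c) supplies $\frac14(s_2/\eps)^2L^{-2b_0}$ summits, and Lemma \ref{upper} allows only $O(L)$ of their heights in an interval of length $2t$.

\emph{Tubes.} Fix $B$, $I$ and distinct squares $B^-,B^+\in\D_{s_1}$ inside $B$. Let $F$ be the event that
\begin{itemize}
\item all squares of $\D_{s_2}$ are regular for $X$;
\item $X\le v-m/2$ on $B^-$ and $X\ge v+m/2$ on $B^+$;
\item no summit in $B$ has its height in $I$.
\end{itemize}
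If the lemma fails at a small $\eps$, one of these events occurs, with $B^-$ and $B^+$ containing a minimum and a maximum point of $X$ on $B$. The number of such events is bounded by a power of $1/\eps$.

Take $n$ translates of the segment joining the centers of $B^\pm$, at Euclidean spacing $w$, with perpendicular offsets at most $s_1/4$. They join $B^-$ to $B^+$ in the interior of $B$. Let $\phi_j$ equal $1$ within Euclidean distance $w/4$ of the $j$th segment and vanish beyond $w/3$. Lemma \ref{bump}, with $r=w$ and $\Lambda=s/w$, gives $X=Y+\sigma\sum\xi_j\phi_j$.

Suppose that $F$ occurs and $\max|\xi_j|\le L$. Then $|X-Y|\le\sigma L<m/2$, so $Y$ takes the value $v$ on every segment. A square of $\D_{s_2}$ containing such a point lies in $B\cap\{\phi_j=1\}$, since $s_2\le wL^{-1/H}$. It is therefore regular for $Y$.

\emph{Independent trials.} Condition on $Y$. Suppose that for each $j$ there is a square $B_j\subset B\cap\{\phi_j=1\}$ that is regular for $Y$ and on which $Y$ takes the value $v$. Choose the first one in a fixed enumeration. The summit heights $y$ of $Y$ in $B_j$ lie within $\sigma$ of $v$, and those of $X$ are $y+\sigma\xi_j$. The values of $\xi_j$ that put one of them in $I$ include disjoint subintervals of $[-2,2]$ of total length at least
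\[
(s_2/\eps)^2L^{-b_1}\,t/\sigma=L^{-b_1}s_2^H/\sigma\ge\tfrac12L^{-b_1-1}.
\]
So each $j$ succeeds independently with probability at least $L^{-b_1-2}$. Hence $P(F)\le e^{-L^2}+2ne^{-L^2/2}$, and Borel--Cantelli finishes the proof.
\end{proof}

From now on we fix a sample for which (\ref{mod}) and Lemmas \ref{sharp}--\ref{lower} hold. The remaining arguments are deterministic, so their conclusions hold almost surely for all thresholds and exponents simultaneously.

\subsection{Multifractal Analysis}

The lightest box is controlled by the gap
\[
\Delta_\eps(u)=\min\{M(Q)-u:\ Q\in\D_\eps,\ M(Q)>u\}.
\]
We call $u$ \emph{typical} if $\Delta_\eps(u)\ge\eps^2L^{-4}$ for all small $\eps$. Section IV\,A shows that almost every percentile is typical.

\begin{theorem}\label{thm1}
Let $q\in\mathbb R$, and let $J$ be a compact subinterval of $(\min X,\max X)$. Then (\ref{main}) holds uniformly for $u\in J$ and $\eps^{2/H}\le\delta\le\eps$. For each typical $u$ it holds uniformly for $0\le\delta\le\eps$. Both statements remain true if the weight $\mu(Q)$ of each occupied box is replaced by $\mu(3Q)$.
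\end{theorem}

The enlarged boxes $3Q$ are Riedi's remedy \cite{Riedi} for boxes that only graze the support. The last statement thus shows that the second term of (\ref{main}) is not caused by the placement of the grid.

\begin{proof}
The field exceeds $\max J$ on a fixed square. So $\mu(\Omega)$ is bounded below and a fixed fraction of the boxes are full. This gives $S_q\gtrsim\eps^{2q-2}$. For $q\ge0$, each box contributes $O(\eps^{2q})$ and the first term of (\ref{main}) dominates, so we are done. Let $q<0$.

\emph{Upper bound.} Fix $A$, and let $r$ be dyadic with $\max(\delta,\eps^A)\le r\le\eps$. If $M(Q)>u+Lr^H$, then by (\ref{osc}) a subsquare of side $r$ attaining $M(Q)$ is entirely wet. Thus
\begin{equation}\label{mass}
\mu(Q)<r^2\ \Longrightarrow\ M(Q)\le u+Lr^H .
\end{equation}
An occupied box has $M(Q)>u$, so Lemma \ref{upper} with $B=\Omega$ gives
\begin{equation}\label{count}
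\#\{Q:\ 0<\mu(Q)<r^2\}\lesssim1+\eps^{-2}r^H .
\end{equation}

Every occupied box has $\mu(Q)\gtrsim\rho^2$. For $\delta\ge\eps^{2/H}$ this holds because the box contains a wet pixel. For smaller $\delta$ and typical $u$, take the largest dyadic $r$ with $Lr^H<\eps^2L^{-4}$, so that $r\approx\eps^{2/H}$. Then $\mu(Q)\ge r^2$, by (\ref{mass}) if $r\ge\delta$ and by the single wet pixel otherwise.

Group the boxes that are not full according to $r^2/4\le\mu(Q)<r^2$. There are $O(L)$ groups, with $\rho\lesssim r\le\eps$. By (\ref{count}), each contributes $\lesssim\eps^{-2}r^{2q+H}$. This is monotone in $r$, so it is bounded by the right side of (\ref{main}) up to logarithms. Full boxes contribute $O(\eps^{2q-2})$. Using $\mu(3Q)$ only lowers the sum.

\emph{Lower bound.} Let $\rho\le r\le\eps$ and $t=L^{b+2}r^H$. By Lemma \ref{lower}, at least $\eps^{-2}r^H$ summits have heights in $[u+t,u+2t]$. Each is occupied, because $X$ varies by less than $t$ on a pixel.

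Let $r'$ be the smallest dyadic number with $r'^HL_{r'}^{-2}\ge2t$. Then $r'\ge\delta$ and $r'\approx r$. If $r'\le\eps$, the wet part of $3Q$ lies in squares of $\D_{r'}$ with maximum above $u\ge M(3Q)-2t$. By Lemma \ref{sharp}(a) there are at most $5L_{r'}$ of them. If $r'>\eps$, simply $\mu(3Q)\le9r'^2$. In both cases,
\begin{equation}\label{many}
\text{at least }\eps^{-2}r^H\text{ boxes have }0<\mu(Q)\le\mu(3Q)\lesssim r^2 .
\end{equation}
Taking $r=\rho$ gives the second term of (\ref{main}).
\end{proof}

\begin{corollary}\label{cor1}
Let $\eps\to0$ with $\log\delta/\log\eps\to\lambda\in[1,\infty]$ and $\delta\le\eps$. Put $\lambda'=\min(\lambda,2/H)$. For every $u$ if $\lambda<2/H$, and for typical $u$ otherwise,
\[
(q-1)D_q=\min\{2q-2,\ \lambda'(2q+H)-2\}.
\]
In particular, at infinite resolution and typical $u$,
\begin{equation}\label{Dq}
D_q=\begin{cases}2,& q\ge q_c,\\[3pt] \dfrac{4q}{H(q-1)},& q\le q_c,\end{cases}
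\qquad q_c=-\frac{H}{2-H}.
\end{equation}
\end{corollary}

\begin{proof}
Take logarithms in (\ref{main}). For $q=1$, the entropy lies between $2L-O(1)$ and $2L$, so $D_1=2$.
\end{proof}

The exponent $(q-1)D_q$ therefore has two linear branches. For the two values of $H$ in \cite{Li}, they meet at $q_c\approx-0.18$ and $q_c=-0.6$. The whole curve is independent of resolution exactly when $\lambda\ge2/H$.

In practice one fixes the image and takes a slope between two box sizes,
\[
\widehat D_q=\frac{\log S_q(\eps_1)-\log S_q(\eps_2)}{(q-1)\log(\eps_1/\eps_2)} .
\]

\begin{corollary}\label{cor2}
Let $\delta\to0$ with $\log\eps_i/\log\delta\to a_i$, where $H/2<a_2<a_1<1$. Then, for every threshold and $q\ne1$,
\[
\widehat D_q\to2\quad\text{if }q\ge-\frac{H}{2-2a_2},\qquad\qquad
\widehat D_q\to\frac{2}{1-q}\quad\text{if }q\le-\frac{H}{2-2a_1}.
\]
\end{corollary}

\begin{proof}
By (\ref{main}), $\log S_q(\eps_i)/\log\delta\to-2a_i+\min(2qa_i,\,2q+H)$. In the first range the minimum is $2qa_i$ for both $i$. In the second it is $2q+H$ for both.
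\end{proof}

This curve runs from $0$ at $q=-\infty$ to $2$, as reported in \cite{MB}, whereas the true $D_q$ is never below $2$. The boxes used there, of $6$ and $10$ pixels, are too small for our asymptotics, but the two end values need no asymptotics. If each box size has a full box and a box with one wet pixel, these dominate $S_q$ as $q\to+\infty$ and $q\to-\infty$ respectively. Then $\widehat D_q$ tends to $2$ and $0$ for any binary image. Agreement of these end values at two resolutions is therefore no evidence of scale invariance.

\subsection{Local Scaling Exponents}

Let $\delta=0$, and let $U(x,r)$ be the ball of radius $r$ about $x$ in $\Omega$. For $x$ in the closure of $\{X>u\}$, let $\overline\alpha(x)$ and $\underline\alpha(x)$ be the upper and lower limits of $\log\mu(U(x,r))/\log r$ as $r\to0$. After subtracting $2$, these are the accessibility exponents of \cite{JM}. We write $\dim$ for Hausdorff dimension.

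\begin{theorem}\label{thm2}
(a) For every threshold and every $\alpha\in(2,4/H)$,
\[
\dim\{x:\ \overline\alpha(x)=\alpha\}=\frac4\alpha-H .
\]
For typical thresholds, $\overline\alpha\le4/H$ everywhere.

(b) Outside a set of thresholds of dimension zero, $\underline\alpha=2$ everywhere.
\end{theorem}

\begin{proof}
\emph{Upper bound in (a).} Let $2<\beta<4/H$ and $\overline\alpha(x)>\beta$. For infinitely many $\eps$, a box $Q\ni x$ has $\mu(Q)<\eps^\beta$. With $r=\eps^{\beta/2}$ rounded up, (\ref{mass}) gives
\[
u\le X(x)\le M(Q)\le u+Lr^H .
\]
By Lemma \ref{upper}, there are $\lesssim\eps^{-2}r^H$ such boxes. By Lemma \ref{sharp}(a), the possible points $x$ in each are covered by $\lesssim1$ squares of side $\approx r$. The sum of $L^C\eps^{-2}r^{H+s}$ over dyadic $\eps$ converges when $s>4/\beta-H$. Thus
\begin{equation}\label{ub}
\dim\{\overline\alpha>\beta\}\le4/\beta-H ,
\end{equation}
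and we let $\beta\uparrow\alpha$. For typical $u$, the ball $U(x,2\eps)$ contains an occupied box, whose mass is $\gtrsim\eps^{4/H}$. Hence $\overline\alpha\le4/H$.

\emph{Lower bound in (a).} Put $d=4/\alpha-H\in(0,2-H)$. Fix a large integer $k_0$ and then a small $\eps_1$. For $k\ge1$, let $s_k$ be $\eps_k^{\alpha/2}$ rounded down to a dyadic number, and put
\[
\eps_{k+1}=s_k^{\,k+k_0},\qquad t_k=s_k^HL_{s_k}^{-5}.
\]
Let $s_0=1$, and let $t_0$ be the distance from $u$ to the nearer end of the range of $X$. At step $k$, logarithmic factors refer to $\eps_k$. Any fixed power of $L_{\eps_k}$ is $s_{k-1}^{-o(1)}$ as $k\to\infty$.

We construct nested families of squares, starting from $\Omega$. On each square of generation $k$, which has side $s_k$, the range of $X$ will contain $[u-t_k,u+t_k]$. Let $B$ be of generation $k-1$. Lemma \ref{lower} applies to $B$ and $[u+t_k,u+2t_k]$, and supplies $n_k$ summits of side $\eps_k$ with heights in this interval, where
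\[
n_k\approx t_k\,s_{k-1}^{2-H}\eps_k^{-2}=s_k^{-d+o(1)} .
\]
We take the same $n_k$ for every $B$, and our choice of $k_0,\eps_1$ ensures $n_k\ge2$. In each summit keep one square of side $s_k$ attaining its maximum. By Lemma \ref{sharp}(b), the oscillation on that square is at least $3t_k$, so the induction continues.

Let $\mathcal K$ be the limiting set. Any $x\in\mathcal K$ is a limit of wet points. At step $k$ it lies in a summit $Q$ with $M(3Q)\le u+2t_k$. Lemma \ref{sharp}(a) gives
\[
\mu(U(x,\eps_k))\le\mu(3Q)\le5L_{s_k}s_k^2\le5L_{s_k}\eps_k^\alpha ,
\]
so $\overline\alpha(x)\ge\alpha$.

Let $\nu$ be the probability measure on $\mathcal K$ obtained by choosing children uniformly. Each square of generation $k$ has weight $\nu_k\le1/n_k=s_k^{d-o(1)}$. Consider a dyadic square $R$ of side $r\in[s_k,s_{k-1})$.

If $r\le\eps_k$, it meets at most nine squares of generation $k$, so $\nu(R)\le9\nu_k\le r^{d-o(1)}$. If $r>\eps_k$, apply Lemma \ref{upper} to $R$ and its neighbors. It shows that $R$ meets $\lesssim1+n_k(r/s_{k-1})^{2-H}$ squares of generation $k$. Since $d<2-H$,
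\[
\nu(R)\lesssim\nu_k+\nu_{k-1}(r/s_{k-1})^{d}\le r^{d-o(1)} .
\]
By the mass distribution principle \cite{Falconer}, $\nu$ vanishes on sets of dimension less than $d$. By (\ref{ub}), $\{\overline\alpha>\alpha\}$ is a countable union of such sets. So $\nu$ is carried by $\{\overline\alpha=\alpha\}$, which has dimension at least $d$.

\emph{Proof of (b).} Always $\underline\alpha\ge2$. If $\underline\alpha(x)>2$, then $X(x)=u$. By (\ref{mass}) there are a rational $\theta>1$ and a dyadic $\eps_0$ such that
\[
M(Q)-X(x)\le\eps^{H\theta^2}\qquad\text{whenever }\eps\le\eps_0,\ x\in Q\in\D_\eps .
\]
Let $T$ be the set of all points with this property. It does not depend on $u$. Put $r_k=2^{-\lceil\theta^k\rceil}$. For large $k$, Lemma \ref{sharp}(a) shows that each square of side $r_k$ has at most $5L_{r_{k+1}}$ subsquares of side $r_{k+1}$ meeting $T$. So $T$ is covered by $e^{O(k^2)}=r_k^{-o(1)}$ squares of side $r_k$. Hence $\dim T=0$, and $\dim X(T)=0$ by (\ref{mod}). Take the union of the sets $X(T)$ over $\theta$ and $\eps_0$.
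\end{proof}

We can now compare the three usual spectra for $2<\alpha<4/H$. The Hausdorff spectrum is given by Theorem \ref{thm2}. The histogram spectrum, which is the growth exponent of the number of occupied boxes of mass at most $\eps^\alpha$, follows from (\ref{count}) and (\ref{many}). The Legendre spectrum $\inf_q[q\alpha-(q-1)D_q]$ follows from (\ref{Dq}). In this order they are
\[
\frac{4-H\alpha}{\alpha}\ <\ \frac{4-H\alpha}{2}\ <\ \frac{4-H\alpha}{2-H}.
\]
The multifractal formalism \cite{Halsey}, which would identify them, fails throughout this interval.

\section{Vapor Percentile based Analysis}

\subsection{Typical Percentiles}

We first transfer statements about thresholds to statements about percentiles.

\begin{lemma}\label{perc}
For small $t$, we have $V(u+t)-V(u)\le CtL_t^2$ for all $u$. On compact subintervals of the open range, also $V(u+t)-V(u)\ge tL_t^{-C}$. Consequently, the map $u\mapsto V(u)$ on the open range preserves Hausdorff dimension. Almost every threshold and almost every percentile is typical.
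\end{lemma}

\begin{proof}
Choose $\eps$ with $t\le\eps^H<2t$. A box meeting $\{u<X\le u+t\}$ has $M(Q)\in[u,u+3Lt]$. By Lemma \ref{upper}, these boxes have total area at most $CL^2t$.

For the lower bound, choose the largest $\eps$ with $L\eps^H\le t/2$. By Lemma \ref{lower}, there are $\gtrsim t\eps^{-2}$ summits with heights in $(u+t/2,u+t]$. On each of them $u<X\le u+t$.

Thus $V$ and its inverse are locally H\"older of every order below $1$, and so preserve dimension. The thresholds with $\Delta_\eps(u)<\eps^2L^{-4}$ lie in $\eps^{-2}$ intervals of length $\eps^2L^{-4}$. They have measure at most $L^{-4}$, and their percentiles have measure $O(L^{-2})$. Both bounds are summable over dyadic $\eps$, so Borel--Cantelli applies.
\end{proof}

For fixed $0<V<100$, the percentile computed from pixel values converges to the true one as $\delta\to0$, by (\ref{mod}) and Lemma \ref{perc}. Since Theorem \ref{thm1} is uniform in $u$ for $\delta\ge\eps^{2/H}$, it applies in that regime at every percentile computed from the image itself.

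\subsection{Multifractal Analysis at Exceptional Percentiles}

At infinite resolution this uniformity is lost, because a threshold may lie unusually close below a box maximum. Define
\[
\gamma(u)=\limsup_{\eps\to0}\frac{\log\Delta_\eps(u)}{\log\eps}.
\]
Lemma \ref{lower} gives $\Delta_\eps(u)\lesssim\eps^2$. So $\gamma(u)\ge2$, with equality for typical $u$.

\begin{theorem}\label{thm3}
Let $\delta=0$. For every threshold and every $q<0$,
\[
\liminf_{\eps\to0}\frac{\log S_q}{\log\eps}=\min\Big\{2q-2,\ \frac{2q\,\gamma(u)}{H}\Big\}.
\]
For each $\gamma\in(2,\infty)$, the percentiles with $\gamma(u)=\gamma$ form a set of dimension $2/\gamma$.
\end{theorem}

At these percentiles the transition moves from $q_c$ to $-H/(\gamma-H)$.

\begin{proof}
Write $\Delta=\Delta_\eps(u)$. By (\ref{mod}), every occupied box has mass at least $\Delta^{2/H}L_\Delta^{-C}$. By Lemma \ref{sharp}(a), the box attaining the gap has mass at most $\Delta^{2/H}L_\Delta^{C}$.

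By (\ref{count}), only $\lesssim1$ occupied boxes have mass below $\eps^{4/H}$. As in Theorem \ref{thm1}, the others contribute $\lesssim\eps^{2q-2}+\eps^{4q/H}$, and $\eps^{4q/H}\lesssim\Delta^{2q/H}$. Hence $S_q$ equals $\eps^{2q-2}+\Delta^{2q/H}$ up to powers of $L_\Delta$. This proves the first statement.

If $\gamma(u)>\gamma'$, then for infinitely many $\eps$ the threshold lies in one of $\eps^{-2}$ intervals of length $\eps^{\gamma'}$. So $\dim\{\gamma(u)>\gamma'\}\le2/\gamma'$, which gives the upper bound on the dimension.

For the lower bound we use the mass transference principle of Beresnevich and Velani \cite{BV}, in the following form. Let $I_i$ be intervals with radii $r_i\to0$, and let $\psi$ be a gauge function with $\psi(r)/r$ monotone near $0$. Suppose almost every point of an interval $J$ lies in infinitely many of the concentric intervals with radii $\psi(r_i)$. Then $\mathcal H^\psi(J\cap\limsup I_i)=\mathcal H^\psi(J)$.

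Take a compact interval $J$ in the open range, and $\psi(r)=r^{2/\gamma}L_r^{b+1}$. For every box $Q$ at every scale $\eps$, take the interval with center $M(Q)-\eps^\gamma/2$ and radius $\eps^\gamma/4$. By Lemma \ref{lower}, the enlarged intervals cover $J$ at each small scale. Hence $\mathcal H^\psi\{\gamma(u)\ge\gamma\}>0$. The set $\{\gamma(u)>\gamma\}$ is a countable union of sets of dimension below $2/\gamma$, so it is $\mathcal H^\psi$-null. Thus $\dim\{\gamma(u)=\gamma\}\ge2/\gamma$. Lemma \ref{perc} converts thresholds to percentiles.
\end{proof}

\subsection{Arbitrary H\"older Fields}

Real water vapor need not contain an independent Gaussian component. One half of (\ref{Dq}) holds without any statistical assumption.

\begin{theorem}\label{thm4}
Replace $X$ by any function on $\Omega$ that is H\"older of order $h\in(0,1)$, and let $\delta=0$. For almost every threshold in its range and every $q$,
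\[
\min\Big\{2q-2,\frac{4q}h\Big\}\le\liminf_{\eps\to0}\frac{\log S_q}{\log\eps}\le\limsup_{\eps\to0}\frac{\log S_q}{\log\eps}\le2q-2 .
\]
In particular, $D_q=2$ for all $q\ge-h/(2-h)$. This range cannot be enlarged.
\end{theorem}

\begin{proof}
Full boxes give the last inequality and settle $q\ge0$, as before. For rational $\eta\in(0,1)$ put
\[
T_\eps(u)=\sum_{Q:\,M(Q)>u}(M(Q)-u)^{-1+\eta}.
\]
Its integral over the range is $O(\eps^{-2})$. By Markov's inequality and Borel--Cantelli, almost every $u$ satisfies $T_\eps(u)\le\eps^{-2-\eta}$ for small $\eps$.

H\"older continuity gives $\mu(Q)\ge c\min\{\eps^2,(M(Q)-u)^{2/h}\}$ for occupied boxes. Let $q<0$ and $p=2|q|/h$. The overshoots $M(Q)-u$ are bounded, and $\sum y_i^s\le(\sum y_i)^s$ for $y_i\ge0$ and $s\ge1$. Therefore
\[
S_q\le C\eps^{2q-2}+C\,T_\eps(u)^{\max\{1,\,p/(1-\eta)\}} .
\]
Letting $\eta\to0$ gives the first inequality.

For sharpness, let $q<-h/(2-h)$, and choose $H>h$ with $q<-H/(2-H)$. Our field $X$ is then H\"older of order $h$, and (\ref{Dq}) gives $D_q>2$ at almost every threshold.
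\end{proof}

\section{Conclusions}

We have solved the box-counting problem posed by the thresholded vapor maps of \cite{MB}, for a rough Gaussian surface on a general background.

As a function of resolution, the partition function obeys the two-term law (\ref{main}). Its exponent has two linear branches, and the lower branch depends on the pixel size until $\delta$ falls to about $\eps^{2/H}$. Slope estimates on a fixed image give a different curve, which tends to $0$ at large negative $q$. The wet region does have a continuum of upper local exponents, with spectrum $4/\alpha-H$, but the Legendre transform of $(q-1)D_q$ does not recover it.

As a function of percentile, the generalized dimensions are the same at almost every value. The exceptional percentiles form sets of dimension $2/\gamma$, on which the transition shifts toward $q=0$. For any H\"older field and almost every threshold, the plateau $D_q=2$ extends to at least $q=-h/(2-h)$.

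These statements concern the limit of small boxes. We have not tested how well the atmosphere fits the model, and for strongly intermittent fields outside it only Theorem \ref{thm4} applies. The percolation threshold and Kor\v{c}ak exponent measured in \cite{MB} are not addressed here.

\end{document}
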